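\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{\bf Convergence of Non-crossing Paths for Discrete Modulus,
Seen from the Rectangle Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

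\begin{abstract}
The modulus of a quadrilateral is carried by its extremal curves, and the
modulus of a plane network is carried by a canonical random path drawn from a
non-crossing family. Albin, Lind and Poggi-Corradini proved that, along
orthodiagonal approximations of an analytic quadrilateral, the law of this path
converges to the transverse measure on the extremal curves. We give a short
proof, valid for every Jordan quadrilateral. The non-crossing paths are the
horizontal lines of the rectangle tiling of the network. Read as a function on
the tiled rectangle, the embedding of the graph satisfies an exact
Cauchy--Riemann equation and has energy at most twice the area of the map. An
integration by parts then gives the theorem, together with the convergence of
discrete modulus. For analytic quadrilaterals the same estimate gives uniform
convergence of the discrete potentials, with a power rate in place of the known
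logarithmic one.
\end{abstract}

\tableofcontents

\section{Introduction and results}\label{intro}

A quadrilateral $\Om$ can be mapped conformally onto a rectangle
$[0,1]\times[0,m]$. The number $m$ is its modulus, and the preimages of the
horizontal segments are its extremal curves. On a network, the role of these
curves is played by a random path that minimizes the expected overlap with an
independent copy of itself. Albin, Lind and Poggi-Corradini \cite{ALP} showed
that the discrete object approximates the continuous one, provided that the
paths are not allowed to cross. In this paper we give a short proof of that
theorem and of its three companions. We number the four results as in
\cite{ALP} and leave the definitions to Section \ref{background}.

The first result identifies the random path.

\begin{thm}\label{existence}
A plane network with boundary has exactly one optimal probability mass function
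(pmf) whose support is non-crossing. This support is the only non-crossing
minimal subfamily. The paths and their masses are computed by the top-path
algorithm of Section \ref{plane}.
\end{thm}

The second is the main theorem. In \cite{ALP} it is proved for analytic
quadrilaterals, under a stronger notion of approximation (see Definition
\ref{def:close}).

\begin{thm}\label{limit}
Let $\Om$ be a quadrilateral, and let $G_n$ be orthodiagonal maps that are
$\la_n$-close to $\Om$, where $\la_n\to0$. Let $\mu_n$ be the pmf that Theorem
\ref{existence} assigns to the primal network $G_n^\bullet$. Then $\mu_n$
converges weakly, with respect to the Hausdorff metric, to the transverse
measure on the extremal curves of $\Om$.
\end{thm}

The remaining two results concern the potential and the modulus.

\begin{thm}\label{harm}
Let $\Om$ be an analytic quadrilateral, with conformal map $\psi$ onto
$[0,1]\times[0,m]$. There are $C,c>0$, depending only on the quadrilateral, such
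that if the orthodiagonal map $G$ is $\la$-close to $\Om$ and covers $\Om$, then
the potential $h$ of $G^\bullet$ satisfies
\[
|h(z)-\Re\psi(z)|\le C\la^{c}\qquad\text{for all }z\in V^\bullet\cap\overline\Om .
\]
\end{thm}

This implies the bound $C\log^{-1/2}(\diam(\Om)/\la)$ of \cite{ALP}, because
$u^c\log^{1/2}(1/u)$ is bounded for $0<u<1$.

\begin{thm}\label{modulus}
Under the hypotheses of Theorem \ref{limit}, the modulus of $G_n^\bullet$
converges to the modulus of $\Om$.
\end{thm}

In \cite{ALP}, Theorems \ref{limit} and \ref{modulus} are deduced from the
uniform convergence of potentials. That convergence is obtained by adapting the
work of Gurel-Gurevich, Jerison and Nachmias \cite{GJN} to mixed boundary
conditions. Binder and Pechersky \cite{BP} later proved that the rectangle
tiling maps converge locally uniformly in arbitrary simply connected domains,
extending a theorem of Georgakopoulos and Panagiotis \cite{GP} for the square
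grid. Their domains are more general than ours. Their proof establishes a
discrete modulus of continuity, extracts subsequential limits, shows that these
are holomorphic, and identifies them by their boundary behavior. For pure
Dirichlet conditions, Bou-Rabee and Gwynne \cite{BG} found a short proof of the
theorem of \cite{GJN}, and power rates are given in \cite{BG,P}.

These works estimate discrete harmonic functions as functions on the embedded
graph, whose geometry may be very irregular. We go in the opposite direction,
and regard the position of a vertex as a function on the tiled rectangle. There
the paths are horizontal lines, the pmf is Lebesgue measure, and orthogonality
of the diagonals is the Cauchy--Riemann equation (\ref{CR}). What is left is a
calculus computation on a rectangle (Proposition \ref{main}). The proof of
Theorems \ref{limit} and \ref{modulus} needs no continuity estimate for discrete
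harmonic functions, no compactness argument and no regularity of $\partial\Om$.
Apart from textbook facts, it quotes only the duality formula (\ref{duality})
and Walsh's theorem on polynomial approximation.

Several ingredients are borrowed. The tiling is due to Brooks, Smith, Stone and
Tutte \cite{BSST}, and its link with the non-crossing paths is pointed out in
\cite{ALP}. Top paths and potentials on faces are classical tools for planar
flows \cite{FF,H}. The identification of modulus with conductance, and the
discrete Cauchy--Riemann equations in the form used here, go back to Duffin
\cite{D62,D68}. Our integration by parts imitates the proof of the div--curl
lemma \cite{M}. For Theorem \ref{harm} we pass from control along most lines to
control everywhere by planarity, as is done in \cite{BG}.

The paper is organized as follows. Section \ref{background} collects the
definitions. In Section \ref{noncrossing} we prove Theorem \ref{existence},
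construct the tiling, and prove Theorems \ref{limit} and \ref{modulus}. Theorem
\ref{harm}, on which the others do not depend, is proved in Section
\ref{harmonic}.

\section{Background}\label{background}

\subsection{Discrete modulus and its probabilistic interpretation}

A \emph{network} is a finite graph $G=(V,E)$, possibly with multiple edges,
together with weights $\si:E\to(0,\infty)$. Paths do not repeat vertices. The
\emph{modulus} of a family $\Ga$ of paths is
\[
\Mod(\Ga)=\min\Big\{\sum_{e}\si(e)\rho(e)^2\ :\ \rho\ge0,\ \
\sum_{e\in\ga}\rho(e)\ge1\text{ for all }\ga\in\Ga\Big\},
\]
and the unique minimizer $\rho^*$ is the \emph{extremal density}. If $\nu$ is a
pmf on $\Ga$, write $\nu(e)$ for the probability that the path uses $e$. For
nonempty $\Ga$, convex duality gives (see \cite{APC} or \cite[Theorem 2]{ACFP})
\begin{equation}\label{duality}
\frac1{\Mod(\Ga)}=\min_\nu\sum_e\frac{\nu(e)^2}{\si(e)} .
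\end{equation}

Fix disjoint sets $V_0,V_1\subset V$ joined by at least one path, and let
$\Ga_G$ be the family of all paths from $V_0$ to $V_1$. We call $\Mod(\Ga_G)$
the modulus of the network. A pmf is \emph{optimal} if it attains the minimum in
(\ref{duality}) for $\Ga_G$. A subfamily is \emph{minimal} if it has the same
modulus as $\Ga_G$ and none of its proper subfamilies does. By (\ref{duality}),
a subfamily has the same modulus as $\Ga_G$ exactly when it contains the support
of an optimal pmf.

\subsection{Discrete harmonic functions}

Components of $G$ that miss $V_0\cup V_1$ play no role, and we delete them. The
\emph{potential} is the unique function $h:V\to[0,1]$ that equals $0$ on $V_0$,
equals $1$ on $V_1$, and is harmonic elsewhere. Harmonicity at $u$ means that
the \emph{current}
\[
\theta(uv)=\si(uv)\,dh(uv),\qquad dh(uv)=h(v)-h(u),
\]
satisfies the node law $\sum_v\theta(uv)=0$. Summation by parts shows that the
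total current from $V_0$ to $V_1$ is
\[
M:=\sum_e\si(e)\,dh(e)^2>0 .
\]

\subsection{Plane networks and non-crossing paths}\label{plane}

A \emph{plane network with boundary} is a network drawn without crossings in a
closed Jordan domain, where $V_0$ and $V_1$ are the sets of vertices on two
disjoint boundary arcs $S_1$ and $S_2$. After an orientation-preserving
homeomorphism, the domain is a rectangle with left side $S_1$ and right side
$S_2$. Attach a horizontal ray pointing left to each vertex of $V_0$, and one
pointing right to each vertex of $V_1$. With a vertex at $\infty$, this gives a
connected graph $G^+$ on the sphere. It has a \emph{bottom face} and a
\emph{top face}, containing the points far below and far above the rectangle.

A path $\ga\in\Ga_G$, extended by the rays at its two ends, is a Jordan curve
through $\infty$. Let $\chi_\ga$ be the function on the faces of $G^+$ that is
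$1$ above this curve and $0$ below it. We say that $\ga'$ \emph{lies below}
$\ga$ if $\chi_\ga\le\chi_{\ga'}$. Equivalently, the extension of $\ga'$ never
enters the open region above $\ga$. A family is \emph{non-crossing} if, of any
two of its paths, one lies below the other. The \emph{top path} of a subgraph is
the path from $V_0$ to $V_1$ in it below which all other such paths lie.

The \emph{top-path algorithm} of \cite{ALP} starts from $r=\si\rho^*$. As long
as $r\not\equiv0$, it outputs the top path of the subgraph $\{r>0\}$, gives it
the weight $\min r$ (taken over that path), and subtracts this weight from $r$
along the path. At the end the weights are normalized to a pmf.

\subsection{Quadrilaterals and orthodiagonal maps}

A \emph{quadrilateral} is a Jordan domain $\Om\subset\C$ whose boundary is
divided into four arcs $A,\tau_1,B,\tau_2$, in counterclockwise order. It is
\emph{analytic} if these are closed analytic arcs and no corner is a cusp. For a
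unique $m>0$, the \emph{modulus} of $\Om$, there is a homeomorphism
\[
\psi:\overline\Om\to R=[0,1]\times[0,m],
\]
conformal in $\Om$, that takes the four arcs to the left, bottom, right and top
sides. Put $\varphi=\psi^{-1}$. The \emph{extremal curves} are the curves
$\varphi([0,1]\times\{y\})$. The \emph{transverse measure}, normalized to have
mass one, is the law of this curve when $y$ is uniform in $[0,m]$.

An \emph{orthodiagonal map} is a finite connected plane graph $G$ with straight
edges, bounded by a simple closed curve $\partial G$, whose inner faces are
four-sided polygons with orthogonal diagonals. The faces need not be convex. We
write $\hat G$ for the closed region bounded by $\partial G$. We always assume
that $\partial G$ is divided into four paths $S_1,T_1,S_2,T_2$, in
counterclockwise order, each with at least one edge.

The graph $G$ is bipartite, $V=V^\bullet\sqcup V^\circ$. We list the vertices of
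an inner face counterclockwise as $Q=[v_1,w_1,v_2,w_2]$, with $v_j\in V^\bullet$
and $w_j\in V^\circ$, and we set $\si_Q=|w_2-w_1|/|v_2-v_1|$. Orthogonality of
the diagonals gives
\begin{equation}\label{ortho}
w_2-w_1=i\si_Q(v_2-v_1),\qquad \si_Q|v_2-v_1|^2=2\area(Q).
\end{equation}
The \emph{primal network} $G^\bullet$ has an edge $v_1v_2$ of weight $\si_Q$ for
each $Q$. The \emph{dual network} $G^\circ$ has an edge $w_1w_2$ of weight
$1/\si_Q$. These edges are drawn inside $Q$, bent if necessary. Both networks
are connected, since consecutive neighbors of a vertex of $G$ are joined by a
diagonal. They are plane networks with boundary in $\hat G$, with arcs $S_1,S_2$
for $G^\bullet$ and arcs $T_1,T_2$ for $G^\circ$.

\begin{defn}\label{def:close}
The map $G$ is \emph{$\la$-close} to $\Om$ if its edges have length at most
$\la$ and every point of $S_1,T_1,S_2,T_2$ is within distance $\la$ of
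$A,\tau_1,B,\tau_2$, respectively. It \emph{covers} $\Om$ if, in addition,
$\overline\Om\subset\hat G$ and every point of $A$ (of $B$) is joined to $S_1$
(to $S_2$) by a curve in $\hat G$ of length at most $\la$.
\end{defn}

A map with edge lengths at most $\epsilon$ that approximates $\Om$ within
distance $\delta$, in the sense of \cite{ALP}, has both properties with
$\la=\epsilon\vee\delta$. Note that the faces of a $\la$-close map have diameter
at most $2\la$.

\section{Non-crossing minimal subfamilies}\label{noncrossing}

\subsection{Level lines of the conjugate function}

Let $G$ be a plane network with boundary. For a function $g$ on the faces of
$G^+$ and a directed edge $e$, let $\nabla g(e)$ be the value of $g$ on the left
of $e$ minus its value on the right. Then $\nabla g$ satisfies the node law at
every vertex, and it determines $g$ up to a constant. Conversely, a flow that
satisfies the node law everywhere is of the form $\nabla g$. Indeed, it is a
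linear combination of unit flows around cycles, and for these $g$ is the
indicator of one side. In particular, $\nabla\chi_\ga$ is the unit flow along
the extension of $\ga$.

Extend the current $\theta$ to the rays so that the node law holds everywhere.
The \emph{conjugate function} $\tilde h$ is defined by
\[
\nabla\tilde h=\theta,\qquad \tilde h=0\text{ on the bottom face}.
\]
Since $0\le h\le1$, the current on every ray runs from left to right. Hence
$\tilde h$ rises monotonically from $0$ to $M$ as we move upward across the left
rays.

\begin{lemma}\label{level}
We have $0\le\tilde h\le M$. If $y\in(0,M)$ is not a value of $\tilde h$, then
the edges of $G$ that separate $\{\tilde h<y\}$ from $\{\tilde h>y\}$ form a
single path $\ga_y\in\Ga_G$. The potential is strictly increasing along $\ga_y$,
and $\chi_{\ga_y}=\one_{\{\tilde h>y\}}$.
\end{lemma}

\begin{proof}
Let $y$ be any real number that is not a value of $\tilde h$. The flow
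$\nabla\one_{\{\tilde h>y\}}$ takes values in $\{0,\pm1\}$, so it is a sum of
edge-disjoint directed cycles. Where it is nonzero it has the sign of $\theta$.
Thus $h$ increases strictly along each edge of $G$ in these cycles, and so each
cycle must leave $\infty$ by a left ray and return by a right ray. If $0<y<M$,
exactly one left ray carries the flow, and there is exactly one cycle. Otherwise
no left ray carries it, there is no cycle, and $\one_{\{\tilde h>y\}}$ is
constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $\mu$ be the law of $\ga_y$ for $y$ uniform in $(0,M)$. Its support $\Ga$ is
non-crossing, because the sets $\{\tilde h>y\}$ are nested. An edge $e$ lies on
$\ga_y$ for $y$ in an interval of length $|\theta(e)|$, so
$\mu(e)=|\theta(e)|/M$.

Every path in $\Ga_G$ has $\sum_{e\in\ga}|dh(e)|\ge1$. Therefore any pmf $\nu$
satisfies
\[
1\le\sum_e\nu(e)|dh(e)|\le M^{1/2}\Big(\sum_e\frac{\nu(e)^2}{\si(e)}\Big)^{1/2}.
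\]
Equality holds throughout if and only if $h$ is monotone along each path in the
support and $\nu(e)=|\theta(e)|/M$ for all $e$. This is the case for $\mu$. So
$\mu$ is optimal, $\Mod(\Ga_G)=M$, and $\rho^*=|dh|$.

Let $\nu$ be any optimal pmf. By the equality conditions,
$\sum_\ga\nu(\ga)\nabla\chi_\ga=\theta/M$ on the edges of $G$, and by the node
law also on the rays. Hence
\[
\sum_\ga\nu(\ga)\chi_\ga=\tilde h/M .
\]
If the support of $\nu$ is non-crossing, the $\chi_\ga$ in this sum are the
indicators of a strictly nested chain of sets, each containing the top face and
omitting the bottom face. These sets must then be the superlevel sets of
$\tilde h$, and the masses must be the gaps between consecutive values of
$\tilde h/M$. So $\nu=\mu$. It follows that a non-crossing family has modulus
$M$ if and only if it contains $\Ga$. Thus $\Ga$ is the only non-crossing
minimal subfamily.

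Finally, let $0=y_0<\dots<y_k=M$ be the values of $\tilde h$, and let $\ga^j$ be
the path $\ga_y$ for $y_{j-1}<y<y_j$. Put
$r_j=\sum_{l\le j}(y_l-y_{l-1})\one_{\ga^l}$, so that $r_k=\si\rho^*$. The top
path of $\{r_j>0\}$ is $\ga^j$. For $j>1$, some edge of $\ga^j$ is not on
$\ga^{j-1}$, and it is then on no $\ga^l$ with $l<j$. So for each $j$ the minimum
of $r_j$ on $\ga^j$ is $y_j-y_{j-1}$. One round of the algorithm therefore
outputs $\ga^j$ with weight $M\mu(\ga^j)$ and replaces $r_j$ by $r_{j-1}$.
\end{proof}

\subsection{The rectangle tiling}

Now let $G$ be an orthodiagonal map, and let $h$, $\tilde h$, $M$ and $\ga_y$
refer to $G^\bullet$. Each dual vertex lies in a face of $(G^\bullet)^+$, so we
may regard $\tilde h$ as a function on $V^\circ$. It equals $0$ on $T_1$ and $M$
on $T_2$, and
\begin{equation}\label{dCR}
\tilde h(w_2)-\tilde h(w_1)=\si_Q\big(h(v_2)-h(v_1)\big)
\qquad\text{for every }Q=[v_1,w_1,v_2,w_2].
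\end{equation}

The situation is symmetric. Divide (\ref{dCR}) by $\si_Q$ and sum over the faces
around a dual vertex $w\notin T_1\cup T_2$. The increments of $h$ telescope to
zero. This is so even if $w\in\partial G$, because its two boundary neighbors
then lie on the same arc $S_j$. Hence $\tilde h/M$ is the potential of
$G^\circ$. The bottom arc for $G^\circ$ is $S_2$, and by (\ref{dCR}) its
conjugate function is $(1-h)/M$ on $V^\bullet$. So Lemma \ref{level}, applied to
$G^\circ$, gives the following for all but finitely many $x\in(0,1)$. The dual
edges of the faces on which $h$ passes the level $x$ form a path $\ga_x^\circ$
from $T_1$ to $T_2$, along which $\tilde h$ increases from $0$ to $M$. Moreover,
\begin{equation}\label{separate}
\ga_x^\circ\text{ separates, in $\hat G$, the vertices with $h<x$ from those
with $h>x$.}
\end{equation}

Label each face with $h(v_1)\ne h(v_2)$ so that $h(v_1)<h(v_2)$, and give it the
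\emph{tile}
\[
R_Q=[h(v_1),h(v_2)]\times[\tilde h(w_1),\tilde h(w_2)]
\ \subset\ R_M:=[0,1]\times[0,M].
\]
With finitely many exceptions, the horizontal line at height $y$ passes through
the tiles of the edges of $\ga_y$, in order, and the vertical line at $x$ passes
through those of $\ga_x^\circ$. In particular, the tiles cover $R_M$ and have
disjoint interiors.

A function $p:V\to\C$ has two natural interpolations on $R_M$. On $R_Q$,
\begin{itemize}
\item $p^\bullet$ is the affine function of $x$ that equals $p(v_1)$ on the left
side and $p(v_2)$ on the right side;
\item $p^\circ$ is the affine function of $y$ that equals $p(w_1)$ on the bottom
side and $p(w_2)$ on the top side.
\end{itemize}
Along almost every horizontal line, $p^\bullet$ is continuous and piecewise
affine, and runs from a value of $p$ on $S_1$ to a value of $p$ on $S_2$. The
same holds for $p^\circ$ along almost every vertical line, with $T_1$ and $T_2$.
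We will differentiate $p^\bullet$ only in $x$, and $p^\circ$ only in $y$.

The basic case is the position function $Z(u)=u$. The curve $Z^\bullet(\cdot,y)$
is the path $\ga_y$ with its edges straightened, and likewise
$Z^\circ(x,\cdot)$ is $\ga_x^\circ$. If $R_Q$ has width $d$, then it has height
$\si_Qd$, and on it $\partial_xZ^\bullet=(v_2-v_1)/d$ and
$\partial_yZ^\circ=(w_2-w_1)/(\si_Qd)$. So (\ref{ortho}) becomes
\begin{equation}\label{CR}
\partial_yZ^\circ=i\,\partial_xZ^\bullet,\qquad
\iint_{R_M}|\partial_xZ^\bullet|^2\le2\area(\hat G).
\end{equation}

\begin{example}
Let $G$ be the square grid of mesh $1/n$ in $[0,1]^2$, with the four sides as
arcs. Then $h=\Re z$, $\tilde h=\Im z$ and $M=1$, and each face is its own tile.
The path $\ga_y$ zig-zags along the diagonals of one row of squares. Thus
$Z^\bullet$ converges to the identity, while $\partial_xZ^\bullet$ alternates
between $1+i$ and $1-i$. This is why we will estimate $Z^\bullet$ itself, and
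use only a bound on its derivative.
\end{example}

\subsection{The scaling limit}

We compare the tiling with $\psi$ through an approximation of $\psi$ that is
nearly holomorphic on every face.

\begin{defn}
Let $G$ be $t$-close to $\Om$. A \emph{$t$-chart} is a function $p:V\to R$ such
that, for every vertex $u$ and every inner face $[v_1,w_1,v_2,w_2]$,
\begin{equation}\label{chart}
|\varphi(p(u))-u|\le t,\qquad
\left|\frac{p(w_2)-p(w_1)}{w_2-w_1}-\frac{p(v_2)-p(v_1)}{v_2-v_1}\right|\le t .
\end{equation}
\end{defn}

Fix a common modulus of continuity $\omega$ for $\psi$ and $\varphi$. We take it
continuous, increasing and concave, with $\omega(0)=0$ and $\omega(\xi)\ge\xi$
for $\xi\le1$. Define
\[
\Phi(x,y)=\varphi(x+imy/M)\qquad\text{on }R_M .
\]

\begin{prop}\label{main}
There are $t_0,C>0$, depending only on the quadrilateral and on $\omega$, with
the following property. If $t\le t_0$ and $G$ has a $t$-chart, then, with
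$s=\omega(t)$, we have $|M-m|\le Cs$ and
\[
\int_0^M\max_{x}|Z^\bullet-\Phi|^2\,dy+\int_0^1\max_{y}|Z^\circ-\Phi|^2\,dx
\le C\,\omega(\sqrt s).
\]
\end{prop}

\begin{proof}
All double integrals and norms are over $R_M$. We may assume $t\le s\le1$. The
area of $\hat G$ is bounded, since $\hat G$ lies in the convex hull of
$\partial G$. By the first condition in (\ref{chart}), the values of $p$ on one
face differ by at most $\omega(4t)\le4s$. Also $|p(u)-\psi(z)|\le\omega(2t)\le2s$
whenever $z\in\overline\Om$ and $|u-z|\le t$. Therefore
\begin{equation}\label{bdry}
\begin{gathered}
p^\bullet-p^\circ=O(s),\\
\Re p^\bullet(0,y)=O(s),\qquad\Re p^\bullet(1,y)=1+O(s),\\
\Im p^\circ(x,0)=O(s),\qquad\Im p^\circ(x,M)=m+O(s).
\end{gathered}
\end{equation}
Let $D=\partial_yp^\circ-i\,\partial_xp^\bullet$. On each tile,
$\partial_yp^\circ$ and $\partial_xp^\bullet$ are obtained from
$\partial_yZ^\circ$ and $\partial_xZ^\bullet$ by multiplying by the two quotients
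in (\ref{chart}). So (\ref{CR}) gives $|D|\le t|\partial_xZ^\bullet|$, and by
Cauchy--Schwarz
\begin{equation}\label{defect}
\iint|D|\le Cs\sqrt M .
\end{equation}

\emph{Step 1: the modulus.} By (\ref{bdry}),
\[
\iint\Im D=\iint\big(\partial_y\Im p^\circ-\partial_x\Re p^\bullet\big)
=m-M+O\big(s(1+M)\big).
\]
With (\ref{defect}), this gives $|M-m|\le Cs(1+M)$. For small $t_0$ it follows
that $m/2\le M\le2m$ and $|M-m|\le Cs$.

\emph{Step 2: the chart is close to the identity in $L^2$.} Write
\[
p^\bullet-(x+iy)=f^\bullet=a^\bullet+ib^\bullet,\qquad
p^\circ-(x+iy)=f^\circ=a^\circ+ib^\circ .
\]
These functions are bounded and differ by $O(s)$. By (\ref{bdry}) and Step 1,
$a^\bullet=O(s)$ on the vertical sides of $R_M$ and $b^\circ=O(s)$ on the
horizontal sides. Since $x+iy$ is holomorphic,
\[
\partial_ya^\circ+\partial_xb^\bullet=\Re D,\qquad
\partial_yb^\circ-\partial_xa^\bullet=\Im D .
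\]
Consider the bounded Lipschitz function $W(x,y)=\int_0^xb^\circ(\xi,y)\,d\xi$.
We have $\partial_xW=b^\circ$, and the second equation gives
\[
\partial_yW=a^\bullet+q,\qquad
q(x,y)=-a^\bullet(0,y)+\int_0^x\Im D(\xi,y)\,d\xi .
\]
By (\ref{defect}), $\int_0^M|q(x,y)|\,dy=O(s)$ uniformly in $x$. Now $W$ vanishes
on the left side and is $O(s)$ on the horizontal sides. Integrating
$\partial_yW$ upward along the right side shows that $W=O(s)$ there too.
Multiply the first equation by $W$ and integrate by parts. The boundary terms
are $O(s)$, so
\begin{align*}
O(s)=\iint W\,\Re D
&=O(s)-\iint\big(a^\circ\,\partial_yW+b^\bullet\,\partial_xW\big)\\
&=O(s)-\iint\big(a^\circ a^\bullet+b^\bullet b^\circ\big)
=O(s)-\iint|f^\bullet|^2 .
\end{align*}
Hence $\|f^\bullet\|_2\le C\sqrt s$.

\emph{Step 3: from $L^2$ to the maximum along lines.} Let $F=Z^\bullet-\Phi$. On
$R_Q$, the point $Z^\bullet$ is within $3t$ of $\varphi(p(v_1))$, and $p(v_1)$ is
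within $|f^\bullet|+Cs$ of $x+imy/M$. By concavity,
$\omega(\xi)\le(1+\xi/\sqrt s)\,\omega(\sqrt s)$ for all $\xi\ge0$. Therefore
\[
|F|\le3t+\omega(|f^\bullet|+Cs)\le C\big(1+|f^\bullet|/\sqrt s\big)\,\omega(\sqrt s),
\]
and Step 2 gives $\|F\|_2\le C\omega(\sqrt s)$. Also $\|\partial_xF\|_2\le C$, by
(\ref{CR}) and because $\iint_R|\varphi'|^2=\area(\Om)$. On almost every
horizontal line $F$ is absolutely continuous, so
\[
\max_x|F|^2\le\int_0^1|F|^2\,dx+2\int_0^1|F|\,|\partial_xF|\,dx .
\]
Integrating in $y$, we obtain
\[
\int_0^M\max_x|F|^2\,dy\le\|F\|_2^2+2\|F\|_2\|\partial_xF\|_2\le C\omega(\sqrt s).
\]
Since $|Z^\circ-Z^\bullet|\le2t$ and $|\partial_yZ^\circ|=|\partial_xZ^\bullet|$,
the same argument on vertical lines bounds the second integral.
\end{proof}

Charts are supplied by Walsh's theorem \cite{W}: a function that is continuous
on a closed Jordan domain and holomorphic inside is a uniform limit of
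polynomials there.

\begin{proof}[Proof of Theorems \ref{limit} and \ref{modulus}]
Fix $t\in(0,t_0]$. Compose $\psi$ with a slight contraction of $R$ toward its
center, and approximate the result by a polynomial $p$. We can arrange that
\[
p(z)\in\operatorname{int}R\qquad\text{and}\qquad|\varphi(p(z))-z|<t
\]
for all $z\in\overline\Om$. By continuity, the same holds on some Jordan domain
$U\supset\overline\Om$. For large $n$ we have $\partial G_n\subset U$, and hence
$\hat G_n\subset U$. Both quotients in (\ref{chart}) equal $p'(v_1)+O(\la_n)$,
with a constant that does not depend on $n$. So $p$ is a $t$-chart for $G_n$ when
$n$ is large. Since $t$ is arbitrary, Proposition \ref{main} gives
\[
M_n\to m\qquad\text{and}\qquad
\int_0^1\max_x\big|Z_n^\bullet(x,M_n\xi)-\varphi(x+im\xi)\big|^2\,d\xi\to0 .
\]
The first limit is Theorem \ref{modulus}.

Now let $\xi$ be uniform in $(0,1)$. The path $\ga_{M_n\xi}$ in $G_n^\bullet$ has
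law $\mu_n$, and it is within Hausdorff distance $2\la_n$ of the curve
$Z_n^\bullet(\cdot,M_n\xi)$. The law of the curve $\varphi(\cdot+im\xi)$ is the
transverse measure. By the second limit, the path converges to this curve in
probability, in the Hausdorff metric. Hence the laws converge weakly.
\end{proof}

\section{Convergence of discrete harmonic functions}\label{harmonic}

In this section $\Om$ is an analytic quadrilateral, and constants depend only on
it. To get a rate, we replace the polynomial by an explicit chart.

We use one classical fact about the boundary behavior of $\psi$. A piecewise
smooth Jordan curve without cusps is a quasicircle. A conformal map between the
interiors of two quasicircles extends to a quasiconformal homeomorphism of the
plane, and such homeomorphisms and their inverses are H\"older continuous on
compact sets \cite[Chapters III and IV]{A}. So we may take
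$\omega(\xi)=C\xi^\alpha$ for some $\alpha\in(0,1]$.

\subsection{An explicit chart}

\begin{lemma}\label{explicit}
If $\la$ is small enough and $G$ is $\la$-close to $\Om$, then $G$ has a
$t$-chart with $t=C\la^{\alpha/2}$.
\end{lemma}

\begin{proof}
We push the map into $\Om$ along an inward vector field, as is usual for
Lipschitz domains. Near each boundary point, $\Om$ is the region above a
Lipschitz graph in suitably rotated coordinates. (At a corner, let the bisector
of the interior angle point upward.) So there are finitely many open sets $U_j$
covering $\partial\Om$, unit vectors $N_j$, and $\kappa,r_0\in(0,1)$ such that
\[
z+r(N_j+\kappa\zeta)\in\Om\qquad
\text{for }z\in\overline\Om\cap U_j,\quad0<r\le r_0,\quad|\zeta|\le1 .
\]
Choose smooth $g_j\ge0$, compactly supported in $U_j$, with $\sum g_j\le1$
everywhere and $\sum g_j=1$ on $\partial\Om$. Set
\[
r=\sqrt\la,\qquad\pi(z)=z+r\sum_jg_j(z)N_j .
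\]
For $z\in\partial\Om$ and $|\zeta|\le1$, the point $\pi(z)+\kappa r\zeta$ is
reached from $z$ by the successive steps $rg_j(z)(N_j+\kappa\zeta)$. When $r$ is
small, each nonzero step starts in $\overline\Om\cap U_j$ and so ends in $\Om$.
Thus $\pi(\partial\Om)$ is at distance at least $\kappa r$ from $\C\setminus\Om$.

The map $\pi-\mathrm{id}$ has Lipschitz constant $O(r)$, so for small $\la$ the
map $\pi$ is a $2$-Lipschitz homeomorphism of the plane. Hence the Jordan curve
$\pi(\partial G)$ is at distance at least $\kappa r-2\la$ from $\C\setminus\Om$.
Since $\C\setminus\Om$ is connected and unbounded, the same holds for the
enclosed region $\pi(\hat G)$. We may therefore define $p=\psi\circ\pi$ on $V$,
and then $|\varphi(p(u))-u|\le r$.

Fix a face $[v_1,w_1,v_2,w_2]$. The images of its vertices under $\pi$ lie in the
disc of radius $4\la$ about $z_0=\pi(v_1)$. For small $\la$ this disc is at
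distance at least $\kappa r/2$ from $\C\setminus\Om$. On it, Cauchy's estimates
and H\"older continuity give $|\psi'|\le Cr^{\alpha-1}$ and
$|\psi''|\le Cr^{\alpha-2}$. So for either diagonal $uu'$,
\begin{align*}
\frac{p(u')-p(u)}{u'-u}
&=\frac{\psi(\pi(u'))-\psi(\pi(u))}{\pi(u')-\pi(u)}\cdot\frac{\pi(u')-\pi(u)}{u'-u}\\
&=\big(\psi'(z_0)+O(\la r^{\alpha-2})\big)\big(1+O(r)\big)=\psi'(z_0)+O(r^\alpha).
\end{align*}
This proves (\ref{chart}) with $t=Cr^\alpha\ge\la$.
\end{proof}

\subsection{Proof of Theorem \ref{harm}}

Both $h$ and $\Re\psi$ take values in $[0,1]$, so we may assume that $\la$ is
small. By Lemma \ref{explicit} and Proposition \ref{main},
\[
\int_0^1\max_y|Z^\circ-\Phi|^2\,dx\le\eta^3,\qquad
\text{where }\eta=C\la^{\alpha^3/12}.
\]
Call $x$ \emph{good} if $\ga_x^\circ$ is defined and
$\max_y|Z^\circ(x,y)-\Phi(x,y)|\le\eta$. By Markov's inequality, every
subinterval of $(0,1)$ of length $2\eta$ contains a good $x$.

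Let $z\in V^\bullet\cap\overline\Om$. We claim that
\begin{equation}\label{onesided}
\Re\psi(z)\le h(z)+2\eta+\omega(\eta+4\la).
\end{equation}
This is clear if $h(z)+2\eta>1$. Otherwise choose a good $x$ with
$h(z)<x<h(z)+2\eta$. Follow the extremal curve from $z$ to $B$, then a curve of
length at most $\la$ to $S_2$, and then an edge of $S_2$ to a primal vertex.
Since $G$ covers $\Om$, this route can be taken inside $\hat G$. It starts at a
vertex with $h<x$ and ends at one with $h=1$. By (\ref{separate}), it meets
$\ga_x^\circ$ at some point $u$.

Because $u$ is on the route, it is within $2\la$ of a point $z'\in\overline\Om$
with $\Re\psi(z')\ge\Re\psi(z)$. Because $u$ is on $\ga_x^\circ$ and $x$ is good,
it is within $2\la+\eta$ of a point $z''=\Phi(x,y)$, for which
$\Re\psi(z'')=x$. Hence $\Re\psi(z)\le x+\omega(\eta+4\la)$, which gives
(\ref{onesided}).

Following the extremal curve to $A$ instead, with a good $x$ between
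$h(z)-2\eta$ and $h(z)$, gives the matching lower bound. This proves Theorem
\ref{harm} with $c=\alpha^4/12$.\qed

\begin{remark}
For analytic quadrilaterals, Lemma \ref{explicit} and Proposition \ref{main}
also give rates in the other two limit theorems. We have
$|M_n-m|\le C\la_n^{\alpha^2/2}$. In the coupling used for Theorem \ref{limit},
the mean square Hausdorff distance between the path and the extremal curve is at
most $C\la_n^{\alpha^3/4}$. We have not tried to optimize these exponents.
\end{remark}

\end{document}
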